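# A short proof of the exact heat and resolvent kernel formulas on SE(2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duits and Franken expressed the heat kernel of left-invariant diffusion on $SE(2)$ as a Mathieu series, and its resolvent kernel through four Mathieu functions. We give a short, complete proof that includes existence, uniqueness, positivity and the degenerate case $D_{33}=0$. Both resolvent formulas, on $SE(2)$ and on its universal cover, follow from one parity identity. On $SE(2)$ this gives a real closed form with no Floquet exponent. The proof uses no Floquet theorem, Mathieu stability chart, representation theory or subelliptic theory.

## 1. The problem and earlier work

Write $A=D_{11}>0$, $B=D_{22}>0$, $C=D_{33}\ge0$, and fix $\alpha>0$. On $G=SE(2)=\mathbb R^2\times(\mathbb R/2\pi\mathbb Z)$ and on its cover $\widetilde G=\mathbb R^2\times\mathbb R$, with coordinates $(x,\theta)$, consider
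$$
L=A\partial_\theta^2+B\partial_\xi^2+C\partial_\eta^2,\qquad \partial_\xi=n_\theta\cdot\nabla_x,\quad \partial_\eta=n_{\theta+\pi/2}\cdot\nabla_x,
$$
where $n_\theta=(\cos\theta,\sin\theta)^T$. The problem is to solve
$$
\partial_tK_t=LK_t,\quad K_0=\delta_0,\qquad\text{and}\qquad(\alpha-L)R=\alpha\delta_0
$$
in $L^1$. The main result of Duits and Franken [DF, Theorems 1–3] gives $K_t$ on $G$, and $R$ on both $\widetilde G$ and $G$.

**Known proofs.** Following Duits and van Almsick [DA], the proof in [DF] takes the Fourier transform in $x$. It obtains $K_t$ from an eigenfunction expansion. For $R$, it unwraps the circle, quotes that the Floquet exponent is non-real, glues two Floquet solutions, and sums their translates. Existence of a smooth integrable heat kernel comes from the theory of weighted subcoercive operators [ER]; see [DF, Appendix D].

The simplest later treatment I know of all three formulas is that of Zhang, Duits, Sanguinetti and ter Haar Romeny [ZDSH, §5]. It replaces the distributional calculations by Sturm–Liouville theory, but keeps the unwrapping and the Floquet summation. It also covers convection, which is not part of the theorem considered here.

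For $C=0$, Agrachev, Boscain, Gauthier and Rossi [ABGR] derive $K_t$ from the noncommutative Fourier transform and the general existence theorem for subelliptic heat kernels. Baudoin and Cecil [BC] describe it both by eigenfunctions and by conditioning on the angular Brownian motion.

**What is new.** The contribution is the proof, together with the real closed form (5), which I have not found in the literature on $SE(2)$.

| Step | Route in [DF] | Here |
|---|---|---|
| Resolvent on $G$ | Solve on the cover, then sum Floquet solutions | Read off from the parity identity (8) |
| Decay on the cover | Floquet's theorem and the location of the stability regions | An explicit eigenvector of (8) |
| Existence, integrability, positivity | General heat kernel theory | An average of Gaussian densities |
| Smoothness | Subelliptic theory | One bound: immediate for $C>0$, and from Jensen's inequality for $C=0$ |

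Several ingredients are old. The spatial Fourier transform and the eigenfunction expansion are as in [DF], and the conditioning is as in [BC]. Parity relations for even Hill equations are classical [MW, Ch. 1]. Formula (5) is akin to the relations between periodic, Neumann and Dirichlet Green's functions in [CCL].

**Tools.** Beyond elementary analysis and linear ODEs, we use only the following textbook facts.

* *Sturm–Liouville expansion* [CL, Ch. 7]. For a smooth real potential $U$ on the circle, $-d^2/dz^2+U$ has an orthonormal basis of real smooth eigenfunctions. The expansion of every smooth function in this basis converges uniformly.
* *Basic Brownian calculus* [KS]. We use Itô's formula and the fact that stochastic integrals of deterministic integrands are Gaussian. We also use that Brownian motion, conditioned on its values at finitely many times, consists of independent Brownian bridges between those times.

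## 2. The theorem

The resolvent equation is understood in distributions. A solution of the heat problem is a measurable family $(K_t)_{t>0}$, bounded in $L^1(G)$ on bounded time intervals, such that
$$
\int K_tf=f(0)+\int_0^t\!\!\int K_\tau\,Lf\;d\tau\qquad(t>0,\ f\in C_c^\infty).\tag{1}
$$

Put $\hat f(\omega,\theta)=\int e^{-i\omega\cdot x}f(x,\theta)\,dx$ and write $\omega=\rho n_\varphi$. Then $L$ becomes $A\partial_\theta^2-V(\varphi-\theta)$, where
$$
V(z)=\rho^2(B\cos^2z+C\sin^2z)=v+2Aq\cos2z,\qquad v=\frac{(B+C)\rho^2}{2},\quad q=\frac{(B-C)\rho^2}{4A}.
$$

The periodic Mathieu functions $\mathrm{ce}_n$ $(n\ge0)$ and $\mathrm{se}_n$ $(n\ge1)$ are the $2\pi$-periodic eigenfunctions of $-d^2/dz^2+2q\cos2z$. Their eigenvalues are $a_n$ and $b_n$, and their squared norms are $\pi$.

We also need Mathieu's equation with parameters $a=-(\alpha+v)/A$ and $q$, that is,
$$
Ay''=(\alpha+V)y.\tag{2}
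$$
Let $c$ and $s$ be its even and odd solutions, normalized by $c(0)=s'(0)=1$. Since $\alpha+V>0$, both are positive with positive derivative on $(0,\infty)$. So we may define
$$
\beta=\sqrt{c'(\pi)/s(\pi)}>0,\qquad u=c-\beta s.
$$

**Theorem.** *Let $A,B,\alpha>0$ and $C\ge0$. The heat problem on $G$, the resolvent problem in $L^1(\widetilde G)$ and the resolvent problem in $L^1(G)$ have unique solutions $K_t$, $R^\infty$ and $R$. Each is strictly positive and has integral $1$.*

*(i) $K_t(x,\theta)$ is smooth for $t>0$, and, with uniform convergence in $\theta$,*
$$
\hat K_t=\frac{e^{-tv}}{\pi}\Big[\sum_{n\ge0}e^{-tAa_n}\mathrm{ce}_n(\varphi)\,\mathrm{ce}_n(\varphi-\theta)+\sum_{n\ge1}e^{-tAb_n}\mathrm{se}_n(\varphi)\,\mathrm{se}_n(\varphi-\theta)\Big].\tag{3}
$$

*(ii) $R^\infty$ is continuous away from $0$, decays exponentially as $|(x,\theta)|\to\infty$, and*
$$
\hat R^\infty=\frac{\alpha}{2A\beta}\begin{cases}u(\varphi)\,u(\theta-\varphi),&\theta\ge0,\\ u(-\varphi)\,u(\varphi-\theta),&\theta\le0.\end{cases}\tag{4}
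$$

*(iii) $R(x,\theta)=\sum_{k\in\mathbb Z}R^\infty(x,\theta+2\pi k)$. This function is continuous away from $0\in G$, and for $0\le\theta\le2\pi$,*
$$
\hat R=\frac{\alpha}{2A}\left[\frac{c(\varphi)\,c(\pi+\varphi-\theta)}{c'(\pi)}-\frac{s(\varphi)\,s(\pi+\varphi-\theta)}{s(\pi)}\right].\tag{5}
$$

*(iv) If $B=C$, then $\beta^2=(\alpha+B\rho^2)/A$ and $\hat R^\infty=\alpha e^{-\beta|\theta|}/(2A\beta)$. With $d^2=\theta^2/A+|x|^2/B$, the heat and resolvent kernels on the cover are*
$$
K_t^\infty=\frac{e^{-d^2/4t}}{\sqrt A\,B\,(4\pi t)^{3/2}},\qquad R^\infty=\frac{\alpha\,e^{-\sqrt\alpha\,d}}{4\pi\sqrt A\,B\,d}.\tag{6}
$$

*The Fourier inversion integrals converge absolutely and recover the kernels pointwise: for every $\theta$ in (i), for $\theta\neq0$ in (ii), and for $0<\theta<2\pi$ in (iii).*

This contains Theorems 1–3 of [DF], the first two of which assume $C>0$. Section 6 rewrites (3)–(5) in the notation of [DF] and records some misprints there.

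## 3. Uniqueness and the formulas

In this section we assume that solutions exist and determine them. They are integrable and $L$ has bounded coefficients. By a cutoff in $x$ and dominated convergence, we may therefore test the equations against $e^{-i\omega\cdot x}\psi(\theta)$ for any test function $\psi$. Fix $\omega$.

### The heat kernel

Let $\psi$ be a periodic Mathieu function with eigenvalue $\lambda$. The function $f=e^{-i\omega\cdot x}\psi(\varphi-\theta)$ satisfies $Lf=-(v+A\lambda)f$, so (1) gives
$$
\int_0^{2\pi}\hat K_t(\omega,\theta)\,\psi(\varphi-\theta)\,d\theta=e^{-t(v+A\lambda)}\psi(\varphi).
$$
These $\psi$ span a dense subspace of the continuous functions on the circle. Hence $\hat K_t$, and with it $K_t$, is unique, and (3) is the eigenfunction expansion of $\hat K_t$.

### The parity identity

For either resolvent problem, the transform $r(\theta)$ of a solution is integrable and satisfies
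$$
-Ar''+\big(\alpha+V(\varphi-\theta)\big)r=\alpha\delta_0.\tag{7}
$$
To solve (7), it suffices to find a continuous $r$ that solves the homogeneous equation away from $0$ and whose derivative jumps by $-\alpha/A$ at $0$. Any two solutions differ by $y(\varphi-\theta)$, where $y$ solves (2).

Since $V$ has period $\pi$, the operator
$$
(Dy)(z)=y(z+\pi)-y(z-\pi)
$$
acts on the two-dimensional solution space of (2). It sends even functions to odd ones and odd functions to even ones. Comparing initial data at $0$ gives
$$
\boxed{Dc=2c'(\pi)\,s,\qquad Ds=2s(\pi)\,c.}\tag{8}
$$

### The resolvent on $G$

By (8), $D$ is invertible. So (2) has no nonzero $2\pi$-periodic solution, which proves uniqueness. Now put
$$
h=\frac{c(\varphi)}{c'(\pi)}\,c-\frac{s(\varphi)}{s(\pi)}\,s,\qquad\text{so that}\qquad Dh=2\big(c(\varphi)\,s-s(\varphi)\,c\big).
$$
The Wronskian $cs'-sc'$ equals $1$, so $(Dh)(\varphi)=0$ and $(Dh)'(\varphi)=2$. For $r(\theta)=\frac{\alpha}{2A}h(\pi+\varphi-\theta)$, these two equalities say
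$$
r(0)=r(2\pi),\qquad r'(0)-r'(2\pi)=-\alpha/A.
$$
Thus $r$ solves (7) on the circle. This is (5).

### The resolvent on $\widetilde G$

By (8), $u=c-\beta s$ and $u(-\,\cdot)=c+\beta s$ are eigenvectors of $D$, with distinct eigenvalues $\mp2\beta s(\pi)$. Translation by $\pi$ commutes with $D$, so
$$
u(z+\pi)=m\,u(z)
$$
for some real $m\ne0$. Moreover,
$$
m^{-1}=u(-\pi)=c(\pi)+\beta s(\pi)>|c(\pi)-\beta s(\pi)|=|m|,
$$
so $0<m<1$.

Thus $u$ is integrable at $+\infty$ but not at $-\infty$, and the reverse holds for $u(-\,\cdot)$. No nonzero solution of (2) is then integrable on $\mathbb R$, which proves uniqueness.

The right side of (4) is integrable and continuous in $\theta$. Its derivative jumps at $0$ by
$$
\frac{\alpha}{2A\beta}\big[u(\varphi)u'(-\varphi)+u(-\varphi)u'(\varphi)\big]=-\frac\alpha A,
$$
because the bracket is a Wronskian and so equals its value $-2\beta$ at $\varphi=0$. This proves (4).

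So far (4) and (5) hold for almost every $\theta$. Section 5 shows that they hold for every $\theta$.

## 4. Existence and positivity

Write $L=A\partial_\theta^2+\operatorname{tr}(M(\theta)\nabla_x^2)$, where
$$
M(\theta)=B\,n_\theta n_\theta^T+C\,n_{\theta+\pi/2}n_{\theta+\pi/2}^T .
$$
Take independent standard Brownian motions $W$ in $\mathbb R$ and $\mathbf W$ in $\mathbb R^2$, and set
$$
\Theta_t=\sqrt{2A}\,W_t,\qquad X_t=\int_0^t\sqrt{2M(\Theta_\tau)}\;d\mathbf W_\tau .
$$
By Itô's formula, the law of $(X_t,\Theta_t)$ satisfies (1) for every smooth $f$ on $\widetilde G$ that is bounded together with its derivatives. This includes the lifts of test functions on $G$.

Given $\Theta_t=\theta$, the path $(\Theta_{t\tau})_{0\le\tau\le1}$ has the law of
$$
\vartheta_\tau=\tau\theta+\sqrt{2At}\,Z_\tau,
$$
where $Z$ is a standard Brownian bridge. Given this path, $X_t$ is a centred Gaussian with covariance $2Q$, where
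$$
Q=t\int_0^1M(\vartheta_\tau)\,d\tau.
$$
For every direction $\varphi$,
$$
n_\varphi\cdot Qn_\varphi\ge Bt\,J,\qquad J:=\int_0^1\cos^2(\vartheta_\tau-\varphi)\,d\tau.\tag{9}
$$
A continuous path with $J=0$ is constant. So $Q$ is positive definite unless $Z\equiv0$, an event of probability zero. Therefore $(X_t,\Theta_t)$ has the strictly positive density
$$
K_t^\infty(x,\theta)=p_t(\theta)\,\mathbb E\,\gamma_Q(x),\qquad p_t(\theta)=\frac{e^{-\theta^2/4At}}{\sqrt{4\pi At}},\quad\gamma_Q(x)=\frac{e^{-x\cdot Q^{-1}x/4}}{4\pi\sqrt{\det Q}}.\tag{10}
$$

Define
$$
K_t(x,\theta)=\sum_{k\in\mathbb Z}K_t^\infty(x,\theta+2\pi k),\qquad R^\infty=\alpha\!\int_0^\infty\! e^{-\alpha t}K_t^\infty\,dt,\qquad R=\alpha\!\int_0^\infty\! e^{-\alpha t}K_t\,dt.
$$
All three are strictly positive probability densities, and $K_t$ solves (1) on $G$. Integrating (1) against $\alpha e^{-\alpha t}dt$ gives
$$
\int Rf=f(0)+\alpha^{-1}\int R\,Lf,
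$$
which is the resolvent equation. The same argument applies to $R^\infty$. By Tonelli's theorem, $R$ is the periodization of $R^\infty$.

If $B=C$, then (2) has constant coefficients, so $\beta^2=(\alpha+B\rho^2)/A$ and $u(z)=e^{-\beta z}$. Also $Q=BtI$, so (10) is the first formula in (6). The second follows from the standard integral
$$
\int_0^\infty(4\pi t)^{-3/2}e^{-\alpha t-d^2/4t}\,dt=\frac{e^{-\sqrt\alpha\,d}}{4\pi d}.
$$
This proves (iv). Only the pointwise assertions remain.

## 5. Pointwise assertions

By (10), $\hat K_t^\infty=p_t(\theta)F$, where $F(t,\theta,\omega)=\mathbb E\,e^{-\omega\cdot Q\omega}\in(0,1]$.

**Lemma.** *For every integer $N\ge1$,*
$$
F\lesssim(1+1/t)^{3N}(1+\rho^2)^{-N},
$$
*with an implied constant depending only on $N,A,B,C$.*

*Proof.* For $C>0$ this is immediate from $Q\ge t\min(B,C)I$. The following argument also covers $C=0$.

Let $Y$ be Gaussian with standard deviation $\sigma$ and any mean. Its density is unimodal, so comparing a sum with an integral bounds the density of $Y$ modulo $\pi$ by $1/\pi+1/\sigma$. Since $|\cos|^{-1/2}$ is integrable over a period,
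$$
\mathbb E|\cos Y|^{-1/2}\lesssim1+1/\sigma.\tag{11}
$$

Split $[0,1]$ into $k=4N$ equal intervals $I_j$. Let $J_j$ be the average of $\cos^2(\vartheta_\tau-\varphi)$ over $I_j$. The AM–GM inequality and Jensen's inequality give
$$
J^{-N}\le\prod_{j=1}^kJ_j^{-1/4}\le\prod_{j=1}^k\Big(k\int_{I_j}|\cos(\vartheta_\tau-\varphi)|^{-1/2}\,d\tau\Big).
$$
Condition on the values of $Z$ at the endpoints of the intervals. The factors become independent. For $\tau\in I_j=[\tau_0,\tau_1]$, the variable $\vartheta_\tau$ is then Gaussian with variance $2Atk(\tau-\tau_0)(\tau_1-\tau)$. By (11), each factor has conditional mean $\lesssim1+t^{-1/2}$. Hence $\mathbb EJ^{-N}\lesssim(1+1/t)^{2N}$.

For $\rho\ge1$, use (9) and $e^{-y}\le N!\,y^{-N}$ to get $F\le N!\,(Bt\rho^2)^{-N}\,\mathbb EJ^{-N}$. For $\rho\le1$, use $F\le1$. ∎

**The heat kernel.** Fourier inversion for each Gaussian, followed by Fubini's theorem, gives at every point
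$$
K_t^\infty(x,\theta)=\frac{p_t(\theta)}{4\pi^2}\int e^{i\omega\cdot x}F(t,\theta,\omega)\,d\omega.\tag{12}
$$
Restrict $t$ to a compact subset of $(0,\infty)$. A derivative of order $j$ in $(t,\theta)$ of $e^{-\omega\cdot Q\omega}$ is bounded by a constant times
$$
(1+\rho^2)^j\,(1+\|Z\|_\infty)^j\,e^{-\omega\cdot Q\omega}.
$$
All moments of $\|Z\|_\infty$ are finite, so we may differentiate under the expectation. By Cauchy–Schwarz, the corresponding derivative of $F$ is $\lesssim(1+\rho^2)^jF(t,\theta,\sqrt2\,\omega)^{1/2}$. By the lemma, this decays faster than every power of $\rho$, uniformly in $\theta$.

So the integral in (12) is smooth in $(t,x,\theta)$, with bounded derivatives. The Gaussian factor $p_t(\theta)$ lets us periodize and differentiate term by term. Hence $K_t$ is smooth and is the absolutely convergent inverse transform of $\hat K_t$. Likewise $\hat K_t(\omega,\cdot)$ is smooth, so its expansion (3) converges uniformly. This completes (i).

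**The resolvents.** Since $Q\le(B+C)tI$, we have $\gamma_Q(x)\le\gamma_Q(0)\,e^{-|x|^2/(4(B+C)t)}$. Apply (12) at $x=0$ and the lemma with $N=2$. With $g=(x,\theta)$ and $\kappa=1/(4(A+B+C))$, this yields
$$
K_t^\infty(g)\lesssim(1+1/t)^7e^{-\kappa|g|^2/t}.
$$
By dominated convergence, $R^\infty$ is finite and continuous away from $0$. Applying $\alpha t+\kappa|g|^2/t\ge2\sqrt{\alpha\kappa}\,|g|$ to half of the exponent gives
$$
R^\infty(g)\lesssim e^{-\sqrt{\alpha\kappa}\,|g|}\qquad(|g|\ge1).
$$
The periodization $R$ is therefore continuous away from $0\in G$.

Next, $0<\hat K_t^\infty\le\hat K_t\le\sum_kp_t(\theta+2\pi k)\lesssim1+t^{-1/2}$. So $\hat R^\infty$ and $\hat R$ are continuous in $\theta$ by dominated convergence, and (4) and (5) hold for every $\theta$ in their stated ranges.

Finally, Tonelli's theorem gives $\int\hat R^\infty\,d\omega=4\pi^2R^\infty(0,\theta)$, which is finite for $\theta\ne0$. We may therefore integrate (12) against $\alpha e^{-\alpha t}dt$ and exchange the integrals. This gives pointwise inversion for $R^\infty$, and the same argument applies to $R$. The theorem is proved. ∎

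## 6. The formulas in the notation of Duits and Franken

Write $m=e^{i\pi\nu}$ with $\nu\in i(0,\infty)$. Section 3 showed that $u$ is the Floquet solution with exponent $\nu$. The formulas below do not depend on its normalization, so we take
$$
\mathrm{me}_{\pm\nu}(z)=u(\pm z)=\mathrm{ce}_\nu(z)\pm i\,\mathrm{se}_\nu(z).
$$
Then $\mathrm{ce}_\nu=c$, $\mathrm{se}_\nu=i\beta s$, and $w:=\mathrm{ce}_\nu(0)\,\mathrm{se}_\nu'(0)=i\beta$. Put $z=\varphi-\theta$ and $\varepsilon=\operatorname{sgn}\theta$, with either sign allowed at $\theta=0$. Formula (4) reads
$$
\hat R^\infty=\frac{-\alpha}{2A\,iw}\;\mathrm{me}_{\varepsilon\nu}(\varphi)\,\mathrm{me}_{-\varepsilon\nu}(z).\tag{13}
$$

The relation $u(\cdot+\pi)=e^{i\pi\nu}u$ gives
$$
\begin{aligned}
\mathrm{ce}_\nu(z+\varepsilon\pi)&=\cos(\pi\nu)\,\mathrm{ce}_\nu(z)-\varepsilon\sin(\pi\nu)\,\mathrm{se}_\nu(z),\\
\mathrm{se}_\nu(z+\varepsilon\pi)&=\cos(\pi\nu)\,\mathrm{se}_\nu(z)+\varepsilon\sin(\pi\nu)\,\mathrm{ce}_\nu(z).
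\end{aligned}
$$
In particular, $c'(\pi)=-w\sin\pi\nu$ and $s(\pi)=w^{-1}\sin\pi\nu$. By (5) and periodicity, $\hat R=\frac{\alpha}{2A}h(z+\varepsilon\pi)$ for $|\theta|\le2\pi$. Substituting,
$$
\begin{aligned}
\hat R=\frac{\alpha}{2Aw}\Big\{&-\cot(\pi\nu)\big[\mathrm{ce}_\nu(\varphi)\,\mathrm{ce}_\nu(z)+\mathrm{se}_\nu(\varphi)\,\mathrm{se}_\nu(z)\big]\\
&+\varepsilon\big[\mathrm{ce}_\nu(\varphi)\,\mathrm{se}_\nu(z)-\mathrm{se}_\nu(\varphi)\,\mathrm{ce}_\nu(z)\big]\Big\}.
\end{aligned}\tag{14}
$$

Formulas (3), (13) and (14) are those of Theorems 1, 2 and 3 of the arXiv version of [DF], up to the following conventions and misprints.

* Theorems 2 and 3 there use the unitary Fourier transform, so (13) and (14) must be divided by $2\pi$.
* Theorem 1 uses the complex basis. It becomes (3) on setting $\mathrm{me}_n=\sqrt2\,\mathrm{ce}_n$ for $n\ge0$, and $\mathrm{me}_{-n}=-i\sqrt2\,\mathrm{se}_n$, $a_{-n}=b_n$ for $n\ge1$. One factor in each printed summand must be conjugated; otherwise the value at $\omega=0$ would depend on $\varphi$.
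* The printed denominator in Theorem 2 lacks the factor $i$ of (13). Without it, the limit $q\to0$ would be imaginary.
* In Theorem 3, the parameter $a$ should contain $D_{22}+D_{33}$, and the first $\mathrm{se}_\nu(\varphi-\theta)$ should be $\mathrm{ce}_\nu(\varphi-\theta)$. Two signs in the branch $\theta<0$ should be as in (14).
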